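\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sol}{\mathcal S}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title[The number of generators of a module]{Descent and lifting of generators\\ for finitely generated modules}
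\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimal number of generators of a finitely generated module over a commutative Noetherian ring $A$ does not drop over the Laurent series ring $A((T))$, nor over the localization of $A[T]$ at the monic polynomials. We also prove a global form of Nakayama's lemma: if a finitely generated $A[T]$-module $M$ becomes extended from $A$ after inverting $T$, then every generating set of $M/TM$ lifts to one of $M$. The modules need not be projective, and there is no hypothesis on the dimension, the singularities or the residue fields of $A$. Applications to filtered, graded and stably free modules are given.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu(N)$ be the least number of generators of a module $N$ over a ring $A$. By a theorem of O. Forster \cite{Fo}, later refined by R. G. Swan \cite{Sw},
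\[
\max_{\p}\mu(N_\p)\ \le\ \mu(N)\ \le\ \max_{\p}\big(\mu(N_\p)+\dim A/\p\big),
\]
where $\p$ runs over the support of $N\neq 0$. The position of $\mu(N)$ between these bounds is a global invariant, about which little is known for general modules. In this article we prove two principles, one of descent and one of lifting, that hold throughout this range.

{\bf Throughout, rings and algebras are commutative Noetherian, and the letters $M$, $N$, $P$ denote finitely generated modules.}

\subsection{Descent of generators}
Write $A(T)$ for the localization of $A[T]$ at the set of monic polynomials. It is a subring of $A((T^{-1}))$. The following is a special case of the theorem of G. Horrocks, in the global form due to D. Quillen and A. A. Suslin.

\begin{theorem}[\cite{Ho,Qu,Su}]
If $N$ is a projective $A$-module and $N\otimes_AA(T)$ is free, then $N$ is free.
\end{theorem}

A projective module of rank $n$ is free exactly when it has $n$ generators. So the theorem is one case of the following question.

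\begin{question}\label{q}
Let $N$ be any $A$-module. If $N\otimes_AA(T)$, or just $N\otimes_AA((T))$, is generated by $n$ elements, is $N$ generated by $n$ elements?
\end{question}

One cannot answer this by specializing $T$. For example, over $A=k[X]$ the monic polynomial $T^2-X$ takes no unit value. We have not seen the question treated for general modules. The closest results that we know concern projective modules and ideals, and they restrict either the ring or the number of generators.

\begin{itemize}
\item M. Roitman \cite{Ro} asked whether the existence of a unimodular element descends from $A(T)$ to $A[T]$, and treated local rings $A$. S. M. Bhatwadekar and R. Sridharan \cite{BS} answered this in rank $\dim A$ when $A$ contains an infinite field.
\item M. K. Das \cite{Da} and S. Banerjee and M. K. Das \cite{BD} proved descent theorems for generators of ideals of $A[T]$ of height $\dim A$, over certain classes of rings. The paper \cite{BD} also treats Roitman's question in rank $\dim A$ over certain finitely generated rings.
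\item For local $A$, D. Sch\"appi \cite{Sc} compared unimodular rows over $A((T))$ and $A(T)$ with unimodular rows over $A[T]$ and $A[T,T^{-1}]$.
\end{itemize}

We answer Question \ref{q} affirmatively in all cases, and allow any projective module in place of $A^n$.

\begin{theorem}[Theorem \ref{descent}]\label{introA}
Let $N$ be an $A$-module and $P$ a projective $A$-module. If there is a surjection $P\otimes A((T))\sur N\otimes A((T))$, then there is a surjection $P\sur N$. In particular,
\[
\mu(N)=\mu\big(N\otimes A(T)\big)=\mu\big(N\otimes A((T))\big).
\]
\end{theorem}

The projectivity of $P$ cannot be dropped (Example \ref{ex}). Note also that our modules come from $A$. The results of \cite{Ro,BS,Da,BD} apply to $A[T]$-modules that need not be extended, so they are not contained in Theorem \ref{introA}.

\subsection{Lifting of generators}
Since $T$ is not in the Jacobson radical of $A[T]$, Nakayama's lemma does not lift generators from $M/TM$ to $M$. For ideals, a lifting problem of this kind was posed by M. V. Nori in the appendix to \cite{Ma}. S. Mandal \cite{Ma} solved it for ideals $I$ containing a monic polynomial, provided the number of generators is at least $\dim(A[T]/I)+2$. He obtains a congruence modulo $I^2T$. We ask only for a congruence modulo $T$, and we single out a class of modules for which no numerical hypothesis is needed.

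\begin{theorem}[Theorem \ref{lift}]
Let $M$ be an $A[T]$-module such that $M_T$ is extended from $A$, and let $P$ be a projective $A$-module. Then every surjection $P\sur M/TM$ lifts to a surjection $P[T]\sur M$.
\end{theorem}

Both theorems come from an approximation statement, Theorem \ref{main}. We first prove it locally on $A$, by a Birkhoff factorization for surjections in the spirit of \cite{Ho}. The main difficulty is to glue the local solutions. Two surjections onto the same module need not differ by an automorphism of the source, so the usual patching of automorphisms does not apply. We glue along homotopies of surjections instead, using a form of Quillen's dilation argument \cite{Qu}. The homotopy property that we need is an algebraic version of equiconnectedness \cite{Du}. We prove it by Noetherian induction, working near one closed subset at a time. This pattern is familiar from the Oka principle \cite{Gr} and from the gluing theorem of \cite{MV}. The proofs use only standard commutative algebra.

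\section{Preliminaries}

We fix a ring $A$, an $A$-module $N$ and a projective $A$-module $P$.

\begin{notation}
For an $A$-algebra $B$ put $P_B=P\otimes_AB$, $N_B=N\otimes_AB$, and
\[
H_B=\Hom_B(P_B,N_B),\qquad E_B=\End_B(P_B),
\]
\[
\HH_B=H_B[T^{\pm1}],\qquad U(B)=1+TE_B[T].
\]
As $P$ is projective, $H_B$ and $E_B$ commute with base change. An element $y\in\HH_B$ is a linear map $P_B[T^{\pm1}]\to N_B[T^{\pm1}]$. The words \emph{surjective} and \emph{cokernel} refer to this map unless we say otherwise. For a $B$-submodule $L$ of $N_B[T^{\pm1}]$ we regard $\Hom(P_B,L)$ as a submodule of $\HH_B$. By projectivity, this operation preserves sums, and $\Hom(P_B,y(P_B[T]))=yE_B[T]$.
\end{notation}

We use two standard facts without comment. A map onto a finitely generated module is surjective if it is so over every residue field. If it is surjective after a localization, then it is so after inverting a single element of the multiplicative set.

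A \emph{lattice} is a finitely generated $B[T]$-submodule $L\subset N_B[T^{\pm1}]$ with $L_T=N_B[T^{\pm1}]$.

\begin{lemma}\label{lattice}
Let $L$ be a lattice, and suppose that $y\in\Hom(P_B,L)$ maps $P_B$ onto $L/TL$. Then the cokernel of $y$ is killed by an element of $1+TB[T]$. If $y$ is surjective, then $y(P_B[T])=L$.
\end{lemma}

\begin{proof}
The finitely generated $B[T]$-module $D=L/y(P_B[T])$ satisfies $D=TD$. So it is killed by an element of $1+TB[T]$. The cokernel of $y$ is $D_T$. If $D_T=0$, then a power of $T$ kills $D$, and hence $D=0$.
\end{proof}

\begin{definition}
We say that $\xi\in\HH_B$ is \emph{onto at $0$} if for some integer $m$
\begin{equation}\label{onto}
T^mN_B\subset\xi(P_B[T])+T^{m+1}N_B[T].
\end{equation}
In that case \eqref{onto} holds for all larger $m$, and the lattice
\[
L(\xi)=\xi(P_B[T])+T^mN_B[T]
\]
does not depend on $m$. The map $\xi$ sends $P_B$ onto $L(\xi)/TL(\xi)$. Interchanging $T$ and $T^{-1}$ defines the condition \emph{onto at $\infty$} and the $B[T^{-1}]$-module $L^-(\xi)$.
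\end{definition}

If the cokernel of $\xi$ is killed by some $h\in1+TB[T]$, then $hT^mN_B\subset\xi(P_B[T])$ for large $m$, so $\xi$ is onto at $0$. The analogous statement holds at $\infty$. In particular, a surjection is onto at both points.

\begin{definition}
Let $\xi\in\HH_A$ be onto at $0$. For an $A$-algebra $B$, let $\xi_B$ be its image in $\HH_B$, usually written just $\xi$. Put
\[
V_B=V_B(\xi)=\Hom(P_B,TL(\xi_B))=T\xi E_B[T]+T^{m+1}H_B[T],
\]
and let $\Sol_\xi(B)$ be the set of surjective elements of $\xi+V_B$.
\end{definition}

The module $V_B$ is the $B$-span of the image of $V_A$. Hence $\Sol_\xi$ is a functor, $V_B$ commutes with localization, $V_{B[z]}=V_B[z]$, and
\begin{equation}\label{quot}
\HH_B/V_B=(\HH_A/V_A)\otimes_AB .
\end{equation}
If $y\in\Sol_\xi(B)$, Lemma \ref{lattice} gives $L(\xi_B)=y(P_B[T])=L(y)$. Therefore
\begin{equation}\label{orbit}
V_B=TyE_B[T]\qquad\text{and}\qquad \xi+V_B=y\,U(B).
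\end{equation}
Thus, over $B$-algebras, we may replace $\xi$ by $y$ without changing $V$ or $\Sol_\xi$.

The last lemma of this section is about matrices. Call $g\in\GL_n(A[T^{\pm1}])$ \emph{standard} if
\[
g=g_1\diag(T^{a_1},\dots,T^{a_n})\,g_2\qquad\text{with } g_1,g_2\in\GL_n(A[T]),\ a_i\in\mathbb Z .
\]
The inverse of a standard matrix is standard.

\begin{lemma}\label{gauss}
Let $P=A^n$ and let $g$ be standard. For every $A$-algebra $B$ and every $u\in U(B)$ there is a matrix $\epsilon_g(u)\in\GL_n(B[T])$ such that
\[
g\,u\,\epsilon_g(u)\,g^{-1}\in U(B).
\]
These matrices can be chosen compatibly with all homomorphisms of $A$-algebras.
\end{lemma}

\begin{proof}
Fix $l>\max|a_i-a_j|$ and put $u'=g_2ug_2^{-1}\in U(B)$. Over $B[T]/(T^l)$ the leading principal minors of $u'$ are units. So over that ring $u'$ is uniquely a product $\delta\lambda\nu$ of a diagonal, a lower unitriangular and an upper unitriangular matrix. All three are the identity modulo $T$. Lift $\lambda$ and $\nu$ to the unitriangular matrices over $B[T]$ whose entries have degree less than $l$.

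The matrix $u'(\lambda\nu)^{-1}$ lies in $U(B)$, and its off-diagonal entries are divisible by $T^l$. So its conjugate by $g_1\diag(T^{a_i})$ lies in $U(B)$. Take $\epsilon_g(u)=g_2^{-1}(\lambda\nu)^{-1}g_2$. Compatibility follows from the uniqueness of $\lambda$ and $\nu$.
\end{proof}

\section{A factorization theorem and the local case}

In this section and the next, $\xi\in\HH_A$ is onto at $0$.

\begin{proposition}[Factorization]\label{fact}
Let $C$ be an $A$-algebra, and let $I'\subset I$ be ideals contained in its Jacobson radical. Suppose that $\Gamma\in\HH_C$ satisfies the following:
\begin{enumerate}
\item $\Gamma$ is onto at $\infty$;
\item $\Gamma$ is surjective modulo $I$;
\item $\Gamma-\xi\in V_C+I'\HH_C$.
\end{enumerate}
Then $\Gamma=y(1+Y)$ for some $y\in\Sol_\xi(C)$ and $Y\in I'E_C[T^{-1}]$.
\end{proposition}

\begin{proof}
Put $L^-=L^-(\Gamma)$ and $W=\Hom(P_C,L^-)$. We first show that
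\begin{equation}\label{sum}
\HH_C=V_C+W.
\end{equation}
For large $m$ the right side contains $T^mH_C[T]$ and $T^{-m}H_C[T^{-1}]$. So the quotient is a finitely generated $C$-module, and by Nakayama's lemma we may work over $\bar C=C/I$. By (2) and (3), the reduction $\bar\Gamma$ lies in $\Sol_\xi(\bar C)$. Since it is surjective,
\[
\HH_{\bar C}=\bar\Gamma E_{\bar C}[T^{\pm1}]=T\bar\Gamma E_{\bar C}[T]+\bar\Gamma E_{\bar C}[T^{-1}].
\]
The first summand is $V_{\bar C}$ by \eqref{orbit}, and the second lies in the image of $W$. This proves \eqref{sum}.

By (3) and \eqref{sum} we can write $\Gamma=y+w$ with $y\in\xi+V_C$ and $w\in I'W$. Let $D$ be the cokernel of $y$. By Lemma \ref{lattice}, applied to $L(\xi_C)$, the module $D$ is killed by some $h\in1+TC[T]$.

The map $\Gamma$ sends $P_C$ onto the finitely generated $C$-module $L^-/T^{-1}L^-$, and $y-\Gamma$ takes values in $IL^-$. By Nakayama's lemma, $y$ also sends $P_C$ onto this module. By Lemma \ref{lattice} at $\infty$, the module $D$ is killed by some $h'\in1+T^{-1}C[T^{-1}]$.

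Modulo $(h,h')$ both $T^{-1}$ and $T$ are integral over $C$. Hence $D$ is a finitely generated $C$-module. By (2) we have $D=ID$, so $D=0$ and $y\in\Sol_\xi(C)$.

Lemma \ref{lattice} at $\infty$ now gives $L^-=y(P_C[T^{-1}])$. Thus $W=yE_C[T^{-1}]$, and $w=yY$ for some $Y\in I'E_C[T^{-1}]$.
\end{proof}

\begin{corollary}\label{local}
For every prime ideal $\p$ of $A$ there is $s\notin\p$ with the following properties. The module $P_s$ is free, say $P_s=A_s^n$. There are a surjection $e:P_s\sur N_s$, a standard matrix $g\in\GL_n(A_s[T^{\pm1}])$ and an element $y\in\Sol_\xi(A_s)$ such that $y\equiv eg\pmod\p$.
\end{corollary}

\begin{proof}
The data and the conditions spread out from $A_\p$. So we may assume that $A$ is local, with maximal ideal $\p$ and residue field $k$, and that $P=A^n$.

The lattice $L=L(\xi_k)$ is a free $k[T]$-module of rank $r=\dim_kN_k$. In a basis of $L$, the map $\xi_k$ is an $r\times n$ polynomial matrix whose constant term has rank $r$. This constant term defines an element $\bar y\in\Sol_\xi(k)$. In particular $r\le n$, so there is a surjection $e:P\sur N$.

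Over the principal ideal domain $k[T^{\pm1}]$, the maps $\bar y$ and $e$ are split surjections whose kernels are free of the same rank. Hence $\bar y=e\bar g$ for some $\bar g\in\GL_n(k[T^{\pm1}])$. The Smith normal form of $T^j\bar g$, for large $j$, shows that $\bar g$ is standard. The group $\GL_n(k[T])$ is generated by constant and elementary matrices, and these lift to $\GL_n(A[T])$. So $\bar g$ lifts to a standard matrix $g$ over $A$. Apply Proposition \ref{fact} to the surjection $\Gamma=eg$, with $I'=I=\p$.
\end{proof}

\section{Homotopy and patching of surjections}

\subsection*{A patching lemma}

\begin{definition}
An $A$-algebra $R$ \emph{has property} (H) for $\xi$ if the following holds. Let $B$ be an $R$-algebra, $J\subset B$ an ideal, and $y_0,y_1\in\Sol_\xi(B)$ with $y_1-y_0\in JV_B$. Then there is $\gamma\in\Sol_\xi(B[z])$ such that
\[
\gamma|_{z=0}=y_0,\qquad\gamma|_{z=1}=y_1,\qquad\gamma-y_0\in JV_B[z].
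\]
\end{definition}

If $R$ has property (H), so does every $R$-algebra. For data $(B,J,y_0,y_1)$ as in the definition, put
\begin{equation}\label{data}
C=B[z],\qquad K=z(1-z)JC,\qquad x=(1-z)y_0+zy_1\in\xi+V_C.
\end{equation}
The three displayed conditions on $\gamma$ say exactly that $\gamma\in x+KV_C$.

\begin{lemma}[Patching]\label{patch}
Let $C$ be any $A$-algebra, $K\subset C$ an ideal and $x\in\xi+V_C$. Call $c\in C$ \emph{good} if $x+KV_{C_c}$ contains a surjection. Suppose that $c_0,\dots,c_r$ are good and generate the unit ideal, and that $C_{c_i}$ has property {\rm(H)} for $i\ge1$. Then $x+KV_C$ contains a surjection.
\end{lemma}

\begin{proof}
The hypotheses on each $c_i$ pass to its multiples, so we may assume that $\sum c_i=1$. There is nothing to prove if $r=0$.

\smallskip\noindent\textbf{Case 1: $r=1$.} Write $a=c_0$, $b=c_1$ and $F=KV_C$. Choose $v_0\in F_a$ and $v_1\in F_b$ such that $x+v_0$ and $x+v_1$ are surjective. Property (H) over $C_{ab}$ gives $v(z)\in F_{ab}[z]$ such that $x+v(z)$ is surjective, $v(0)=v_0$ and $v(1)=v_1$. For some $l$ we can write
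\[
v(z)=v_0+z\,b^{-l}w_0(z)=v_1+(1-z)\,a^{-l}w_1(z),
\]
with $w_0\in F_a[z]$ and $w_1\in F_b[z]$. Choose $\alpha,\beta\in C$ with $\alpha a^{l+1}+\beta b^{l+1}=1$, and put $c=\beta b^{l+1}$. The elements
\[
v_0+\beta b\,w_0(c)\in F_a\qquad\text{and}\qquad v_1+\alpha a\,w_1(c)\in F_b
\]
both have image $v(c)$ in $F_{ab}$. So they glue to an element $\tilde v\in F$. The map $x+\tilde v$ equals $x+v(c)$ over $C_{ab}$, equals $x+v_0$ over $C/bC$, and equals $x+v_1$ over $C/aC$. It is therefore surjective.

\smallskip\noindent\textbf{Case 2: $r>1$.} Put $b_j=c_0+\dots+c_j$. If $b_{j-1}$ is good, apply Case 1 to the ring $C_{b_j}$ and the elements $b_{j-1}/b_j$ and $c_j/b_j$. This shows that $b_j$ is good. By induction, $b_r=1$ is good.
\end{proof}

\subsection*{Construction of homotopies}
We start with a constant map $\xi$, where there is an explicit formula.

\begin{lemma}\label{path}
Let $P$ be free and let $e:P\sur N$ be a surjection. Then $A$ has property {\rm(H)} for $e$.
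\end{lemma}

\begin{proof}
Here $V_B(e)=TH_B[T]$. By Lemma \ref{lattice}, $\Sol_e(B)$ consists of the surjections $\eta(T):P_B[T]\sur N_B[T]$ with $\eta(0)=e$. Let $\eta_0,\eta_1$ be two of them, with $\eta_1-\eta_0\in JV_B(e)$. By \eqref{orbit} we have $\eta_0=\eta_1G$ with $G\in1+TJE_B[T]$. Put $h=\det G\in1+TJ[T]$ and $S=(1-z)T$, and define
\[
\gamma=\eta_1\big(S+zT\,h(S)\big)\,G(S)\ \in H_B[z,T].
\]
Then $\gamma$ equals $\eta_0$ at $z=0$, equals $\eta_1$ at $z=1$, and equals $e$ at $T=0$. Modulo $J$ it equals $\eta_1$. So $\gamma-\eta_0\in TJH_B[z,T]$.

After inverting $h(S)$ the matrix $G(S)$ is invertible, so $\gamma$ is surjective there. Modulo $h(S)$ we have $\gamma=\eta_1(S)G(S)=\eta_0(S)$, which is again surjective. Hence $\gamma\in\Sol_e(B[z])$.
\end{proof}

Near a closed subset of $\Spec A$, the factorization theorem lets us transport this homotopy to a general $\xi$.

\begin{proposition}\label{near}
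Let $P=A^n$, let $e:P\sur N$ be a surjection, and let $g$ be standard. Suppose that $\xi$ is surjective and that $\xi\equiv eg$ modulo an ideal $\p$ of $A$. Let $(B,J,y_0,y_1)$ be as in the definition of {\rm(H)}, and define $C,K,x$ by \eqref{data}. Put $C^\sharp=(1+\p C)^{-1}C$. Then $x+KV_{C^\sharp}$ contains a surjection.
\end{proposition}

\begin{proof}
\textbf{Step 1: reductions.} We may assume that there is an $A$-algebra endomorphism $\rho$ of $B$ with
\[
\rho^2=\rho,\qquad\ker\rho=J,\qquad y_0=\rho(y_1).
\]
To see this, consider $B'=B\times_{B/J}B$, which is a finite $B$-algebra through the diagonal. Let $\rho(b_0,b_1)=(b_0,b_0)$ and $J'=\ker\rho=0\times J$. Write $y_1-y_0=\sum j_iv_i$ with $j_i\in J$ and $v_i\in V_B$. Put
\[
y'=y_0+\sum(0,j_i)v_i\in\xi+V_{B'}.
\]
The two projections $B'\to B$ send $y'$ to $y_0$ and $y_1$. Every prime of $B'$ contains the kernel of one of them, so $y'$ is surjective. Also $\rho(y')=y_0$. The second projection carries $(B',J',y_0,y')$ to $(B,J,y_0,y_1)$, so it suffices to treat the former.

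Next, localize $B$ at $1+\p B$. This does not change $C^\sharp$. The map $\rho$ extends, and its kernel is the localization of $J$. So we may also assume that $\p B$ lies in the Jacobson radical of $B$. From now on we write $y=y_1$.

\smallskip\noindent\textbf{Step 2: the ideal $K$.} Extend $\rho$ to $C$ by $\rho(z)=z$. Then $K$ is the intersection of the kernels of $\rho$, of $z\mapsto0$ and of $z\mapsto1$. For $b\in B$ put
\[
\lin b=(1-z)\rho(b)+zb,
\]
and use the same notation for maps and matrices over $B$. Thus $x=\lin y$. The description of $K$ shows that $b\mapsto\lin b$ induces a homomorphism of $A$-algebras $\sigma:B\to C/K$.

For $c\in C$ put $c'=c-\rho(c)$. The map
\[
\pi(c)=c'-(1-z)c'(0)-zc'(1)
\]
is an $A$-linear projection of $C$ onto $K$. For any $A$-module $Q$, not necessarily finitely generated, $1\otimes\pi$ is then a projection of $Q\otimes C$ onto $K(Q\otimes C)$. It sends $\p(Q\otimes C)$ into $\p K(Q\otimes C)$. For $Q=\HH_A$ it sends $V_C$ into $KV_C$. Using also \eqref{quot}, we obtain
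\begin{equation}\label{split}
K(\HH_C/V_C)\cap\p(\HH_C/V_C)=\p K(\HH_C/V_C),\qquad V_C\cap K\HH_C=KV_C.
\end{equation}
Both equalities persist over the localization $C^\sharp$.

\smallskip\noindent\textbf{Step 3: passing from $\xi$ to $e$.} By \eqref{orbit}, $y=\xi u$ for some $u\in U(B)$. With the notation of Lemma \ref{gauss}, put
\[
\epsilon=\epsilon_g(u),\qquad v=gu\epsilon g^{-1}\in U(B).
\]
The surjection $y\epsilon g^{-1}$ is congruent modulo $\p$ to $ev\in e+V_B(e)$. Proposition \ref{fact}, for $e$ and with $I'=I=\p B$, gives
\begin{equation}\label{forward}
y\epsilon g^{-1}=\eta(1+Y),\qquad\eta\in\Sol_e(B),\quad Y\in\p E_B[T^{-1}].
\end{equation}
In particular, $\eta\equiv ev\pmod\p$.

We have $\eta-\rho(\eta)\in JV_B(e)$. So Lemma \ref{path} gives $\eta_z\in\Sol_e(C)$ with $\eta_z-\lin\eta\in KV_C(e)$. Write this difference as $ew$ with $w\in TKE_C[T]$, and put $v_z=\lin v+w\in U(C)$. Then
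\begin{equation}\label{cong}
\eta_z\equiv\lin\eta\ \text{ and }\ v_z\equiv\lin v\pmod K,\qquad\quad\eta_z\equiv ev_z\pmod\p .
\end{equation}

\smallskip\noindent\textbf{Step 4: returning from $e$ to $\xi$.} Put
\[
\theta=\epsilon\,g^{-1}\epsilon_{g^{-1}}(v)\,g\ \in\GL_n(B[T^{\pm1}]).
\]
By Lemma \ref{gauss}, the matrix $u\theta=g^{-1}v\,\epsilon_{g^{-1}}(v)\,g$ lies in $U(B)$. So $\theta$ lies in the group $1+TE_B[[T]]$. As $\theta$ and $\theta^{-1}$ have Laurent polynomial entries, both lie in $U(B)$. Put $\theta_0=\rho(\theta)$ and
\[
\theta_z=\theta_0(T)\,\theta_0(zT)^{-1}\,\theta(zT).
\]
Then $\theta_z$ and $\theta_z^{-1}$ lie in $U(C)$. Applying $\rho$, $z\mapsto0$ and $z\mapsto1$ shows that $\theta_z\equiv\lin\theta\pmod K$. Now define
\[
\Gamma=\eta_z\,(1+\lin Y)\,\epsilon_{g^{-1}}(v_z)\,g\,\theta_z^{-1}\ \in\HH_C.
\]
This element has three properties.

\begin{enumerate}
\item[(a)] \emph{$\Gamma$ is onto at $\infty$ over $C^\sharp$.} Its cokernel is killed by $\det(1+\lin Y)$. This determinant lies in $1+\p C[T^{-1}]$, so its constant term is a unit of $C^\sharp$.

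\item[(b)] \emph{The reduction of $\Gamma$ modulo $\p$ lies in $\Sol_\xi(C/\p C)$.} It is surjective because $\lin Y\equiv0$. By \eqref{cong},
\[
\Gamma\equiv\xi\,\big(g^{-1}v_z\,\epsilon_{g^{-1}}(v_z)\,g\big)\,\theta_z^{-1}\pmod\p,
\]
and the right side lies in $\xi U(C)=\xi+V_C$.

\item[(c)] \emph{$\Gamma\equiv x\pmod K$.} By \eqref{cong} and the compatibility in Lemma \ref{gauss}, the reduction of $\Gamma$ modulo $K$ is the image under $\sigma$ of
\[
\eta(1+Y)\,\epsilon_{g^{-1}}(v)\,g\,\theta^{-1}.
\]
By \eqref{forward} this is $y\theta\theta^{-1}=y$.
\end{enumerate}

By (b), (c) and \eqref{split}, we have $\Gamma-\xi\in V_C+\p K\HH_C$. Apply Proposition \ref{fact} over $C^\sharp$, with $I=\p C^\sharp$ and $I'=\p KC^\sharp$. It gives $\gamma\in\Sol_\xi(C^\sharp)$ with $\gamma\equiv\Gamma\equiv x\pmod K$. Finally, by \eqref{split},
\[
\gamma-x\in V_{C^\sharp}\cap K\HH_{C^\sharp}=KV_{C^\sharp}.\qedhere
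\]
\end{proof}

\subsection*{The approximation theorem}

\begin{proposition}\label{H}
The open sets $D(s)$ such that $A_s$ has property {\rm(H)} for $\xi$ cover $\Spec A$.
\end{proposition}

\begin{proof}
Let $Z$ be the complement of their union. Suppose that $Z\ne\emptyset$, and let $\p$ be the generic point of an irreducible component of $Z$. Choose $s\notin\p$ as in Corollary \ref{local}, and such that $Z\cap D(s)=V(\p)\cap D(s)$. We show that $A_s$ has property (H), which contradicts $\p\in Z$.

Replace $A$ by $A_s$, and replace $\xi$ by the element $y$ of Corollary \ref{local}. The hypotheses of Proposition \ref{near} now hold. There are also $s_1,\dots,s_r\in A$ such that each $A_{s_i}$ has property (H) and the sets $D(s_i)$ cover the complement of $V(\p)$.

Let $(B,J,y_0,y_1)$ be given, and define $C,K,x$ by \eqref{data}. By Proposition \ref{near}, some $c_0\in1+\p C$ is good in the sense of Lemma \ref{patch}. Each $s_i$ is good, by property (H) applied to $B_{s_i}$. The elements $c_0,s_1,\dots,s_r$ generate the unit ideal of $C$, and each $C_{s_i}$ has property (H). By Lemma \ref{patch}, there is a surjection in $x+KV_C$. This is the required homotopy.
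\end{proof}

\begin{theorem}\label{main}
If $\xi\in\HH_A$ is onto at $0$, then there is a surjection $y:P[T^{\pm1}]\sur N[T^{\pm1}]$ with $(y-\xi)(P)\subset TL(\xi)$.
\end{theorem}

\begin{proof}
By Corollary \ref{local} and Proposition \ref{H}, there are $c_0,\dots,c_r\in A$ generating the unit ideal such that each $\Sol_\xi(A_{c_i})$ is nonempty and each $A_{c_i}$ has property (H). Apply Lemma \ref{patch} with $C=K=A$ and $x=\xi$.
\end{proof}

\section{Descent and lifting of generators}

Since $N$ is finitely generated and $A$ is Noetherian, $N\otimes A((T))$ is the module $N((T))$ of Laurent series with coefficients in $N$. The same holds for $P$.

\begin{theorem}\label{descent}
Let $N$ be an $A$-module, $P$ a projective $A$-module and $\varphi:P((T))\sur N((T))$ an $A((T))$-linear surjection. There is an automorphism $u$ of $P[[T]]$, congruent to the identity modulo $T$, such that $\varphi u$ is extended from a surjection $P[T^{\pm1}]\sur N[T^{\pm1}]$. Consequently there is a surjection $P\sur N$.

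For every $A$-module $N$ we have $\mu(N)=\mu(N\otimes A(T))=\mu(N\otimes A((T)))$.
\end{theorem}

\begin{proof}
Put $\Lambda=\varphi(P[[T]])$ and choose $m$ with $T^mN[[T]]\subset\Lambda$. Regard $\varphi$ as a Laurent series with coefficients in $H_A$, and let $\xi\in\HH_A$ be the sum of its terms of degree at most $m$.

Let $x\in N$ and write $T^mx=\varphi(p)$ with $p\in P[[T]]$. If $p_0\in P[T]$ is a sufficiently long truncation of $p$, then
\[
T^mx-\xi(p_0)\in T^{m+1}N[[T]]\cap N[T^{\pm1}]=T^{m+1}N[T].
\]
So \eqref{onto} holds. Moreover $L(\xi)\subset\Lambda$.

Let $y$ be given by Theorem \ref{main}. Both $y-\xi$ and $\xi-\varphi$ send $P$ into $T\Lambda$. By projectivity, $y=\varphi(1+TX)$ for some endomorphism $X$ of $P[[T]]$. Take $u=1+TX$. Putting $T=1$ in $y$ gives a surjection $P\sur N$.

For free $P$ this proves $\mu(N)\le\mu(N\otimes A((T)))$. The number of generators cannot increase along the maps $A\to A(T)\to A((T^{-1}))$, and $A((T^{-1}))\cong A((T))$ as $A$-algebras. The equalities follow.
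\end{proof}

\begin{theorem}\label{lift}
Let $M$ be an $A[T]$-module with $M_T\cong N[T^{\pm1}]$ for some $A$-module $N$. Let $P$ be a projective $A$-module. Then every surjection $\alpha:P\sur M/TM$ lifts to a surjection $P[T]\sur M$. In particular, $\mu(N)\le\mu(M)=\mu(M/TM)$.
\end{theorem}

\begin{proof}
Let $\iota:M\to M_T\cong N[T^{\pm1}]$ be the localization map. Its image $L$ is a lattice. Lift $\alpha$ to $\beta:P\to M$ and put $\xi=\iota\beta$. Then $L=\xi(P[T])+T^jL$ for all $j\ge0$. Choose $m$ with $T^mN[T]\subset L$, and then $j$ with $T^jL\subset T^{m+1}N[T]$. This shows that $\xi$ is onto at $0$ and that $L(\xi)=L$.

By Theorem \ref{main} and the projectivity of $P$, there is $\beta':P\to M$ such that $\iota(\beta+T\beta')$ is surjective. The map $P[T]\to M$ defined by $\beta+T\beta'$ is therefore surjective after inverting $T$. Modulo $T$ it is the surjection $\alpha$. So it is surjective. The last assertion follows because $N\cong M/(T-1)M$.
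\end{proof}

\begin{remark}
The lift in Theorem \ref{lift} cannot in general be prescribed modulo $T^2$. Over a field $A$, the generator $1+T$ of $A[T]/(T^2)$ does not lift to a generator of $A[T]$.
\end{remark}

In Theorem \ref{descent} the target is arbitrary, but the source cannot be, even over a polynomial ring.

\begin{example}\label{ex}
Let $A=\mathbb C[X,Y_1,Y_2,Y_3]$, and consider the following vectors in $A^3$:
\[
r=(Y_1,Y_2,Y_3),\qquad r_1=(Y_1,-Y_2,0),\qquad r_2=(0,XY_2,Y_3).
\]
Put $M=A^3/Ar$ and $N=A^3/(Ar_1+Ar_2)$. The matrix $\diag(T,X-T,1)$ is invertible over $A(T)$ and sends $r$ to $Tr_1+r_2$. So it induces a surjection $M\otimes A(T)\sur N\otimes A(T)$.

There is no surjection $M\sur N$. Such a map would lift to a matrix $\phi$ with $\phi r=ar_1+br_2$ for some $a,b\in A$. Let a subscript $0$ denote reduction modulo $(Y_1,Y_2,Y_3)$. Surjectivity forces $\phi_0\in\GL_3(\mathbb C[X])$. Comparing the terms that are linear in the $Y_i$ gives $\phi_0=\diag(a_0,\,b_0X-a_0,\,b_0)$. These three entries cannot all be nonzero constants.
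\end{example}

\section{Some applications}

\subsection*{Ideals}

\begin{corollary}
\begin{enumerate}
\item For every ideal $I$ of $A$ we have $\mu(I)=\mu(IA(T))=\mu(IA((T)))$.
\item If an ideal $I$ of $A[T]$ contains a power of $T$, then every finite generating set of $I/TI$ lifts to a generating set of $I$.
\end{enumerate}
\end{corollary}

\begin{proof}
The rings $A(T)$ and $A((T))$ are flat over $A$, so (1) follows from Theorem \ref{descent}. In (2) we have $I_T=A[T^{\pm1}]$, so Theorem \ref{lift} applies.
\end{proof}

\subsection*{Filtered and graded modules}
In the next two statements, generators are not required to be homogeneous. Over a non-local ring a direct sum can need far fewer generators than its summands need in total.

\begin{corollary}\label{filt}
Let $0=N_0\subset N_1\subset\dots\subset N_r=N$ be $A$-modules. Then
\[
\mu(N)\le\mu\Big(\bigoplus_{j=1}^rN_j/N_{j-1}\Big).
\]
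\end{corollary}

\begin{proof}
Put $N_j=N$ for $j>r$, and let $M=\bigoplus_jN_jT^j\subset N[T]$. Then $M_T=N[T^{\pm1}]$ and $M/TM\cong\bigoplus_jN_j/N_{j-1}$. Apply Theorem \ref{lift}.
\end{proof}

\begin{corollary}
Let $R=\bigoplus_{j\ge0}R_j$ be a graded ring and $M$ a graded $R$-module. Then $\mu(M)=\mu(M/R_+M)$. In particular, $\mu(I)=\mu(I/I^2)$ for every homogeneous ideal $I\subset R_+$.
\end{corollary}

\begin{proof}
Let $F_j$ be the submodule generated by the homogeneous elements of degree at most $j$. These submodules form a finite filtration of $M$. The module $F_j/F_{j-1}$ is generated by its part of degree $j$, which is $(M/R_+M)_j$. So $G=\bigoplus_jF_j/F_{j-1}$ is generated by an $R_0$-submodule isomorphic to $M/R_+M$. By Corollary \ref{filt},
\[
\mu(M)\le\mu(G)\le\mu(M/R_+M)\le\mu(M).
\]
For the last assertion, note that $I^2\subset R_+I$.
\end{proof}

\subsection*{Stably free modules}
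For local rings, the passage from Laurent series to Laurent polynomials was studied in \cite{Sc}. The next statement holds over every ring $A$.

\begin{corollary}
Every finitely generated stably free $A((T))$-module is extended from a stably free $A[T^{\pm1}]$-module. In particular, if all stably free $A[T^{\pm1}]$-modules of a given rank are free, then so are all stably free $A((T))$-modules of that rank.
\end{corollary}

\begin{proof}
Such a module is the kernel of a surjection $\varphi:A((T))^n\sur A((T))^r$. By Theorem \ref{descent} there is an automorphism $u$ such that $\varphi u$ is extended from a surjection $y:A[T^{\pm1}]^n\sur A[T^{\pm1}]^r$. Since $y$ splits, $\ker y$ is stably free and
\[
(\ker y)\otimes A((T))=\ker(\varphi u)\cong\ker\varphi.\qedhere
\]
\end{proof}

\end{document}
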